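\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Id}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A lower bound for lattice quantizers in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{0\quad Introduction}

The normalised second moment $G(L)$ of a Euclidean lattice $L$ measures
the mean squared error made by rounding a point to the nearest lattice
point. The lattice quantizer problem asks for its minimum $G_n$ over
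lattices of rank~$n$. The answer is known for $n=2$ by Fejes
T\'oth~\cite{FT}, for $n=3$ by Barnes and Sloane~\cite{BS}, and for $n=4$
by a recent preprint of Liu~\cite{Liu}. The last two proofs compute $G$
explicitly on each maximal cone of the second Voronoi decomposition. There
are three classes of such cones for $n=4$, and $222$ for $n=5$.

This paper concerns $n=5$, the first open case. The best lattice known is
$D_5^*$, with $G(D_5^*)=0.075625\ldots$~\cite{CS1}, and numerical
searches (\cite{AE}, \cite{APA}) have found nothing better. The sphere bound
is $0.0735\ldots$, and the best lower bound that we know in the literature,
\cite[Theorem~B]{Liu}, evaluates to $0.0742\ldots$. Conway and
Sloane~\cite{CS2} conjectured a lower bound for all quantizers, whose
value in this dimension is $0.07465$ to five decimal places.

Our main result, Theorem~\ref{main}, is that $G_5>0.0752$. This goes beyond
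the conjectured bound of Conway and Sloane in the case of lattices, and
shows that $D_5^*$ is within $0.57\%$ of the optimum. The proof is by
reduction to dimension four and makes no use of the $222$ cones. As in
Mordell's inequality for Hermite's constant~\cite{Mo}, we cut the lattice
by hyperplanes orthogonal to short dual vectors. The link between the two
dimensions is an exact identity for second moments, which appears to be new.

We do not prove that $D_5^*$ is optimal. Nor does our bound reach the
value $0.075611\ldots$ attained by the non-lattice quantizer of Ahrend and
Dutour Sikiri\'c~\cite{AD}. We do show that $D_5^*$ is a strict local
minimum of $G$ (Theorem~\ref{local}; compare~\cite{Zi} for $n=4$), and we
restrict where a global minimum can lie (Proposition~\ref{where}).

Section~\ref{prelim} collects what we need about second moments and
perfect forms, and ends with the statements of the results. In
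Section~\ref{layers} we prove the identity and estimate its error term by
the Brunn--Minkowski inequality. Section~\ref{rankfour} deals with the
hyperplane sections: a lattice of rank four with small second moment must
be close to $D_4$. Here we rely on two polynomial inequalities
from~\cite{Liu}. Finally, in Section~\ref{proofs}, we show that a
counterexample to the main theorem would have too many sections close to
$D_4$, and we compute the Hessian of $G$ at~$D_5^*$.

\section{Second moments and perfect forms}\label{prelim}

Let $L\subset\RR^n$ be a lattice of rank $n$ with Voronoi cell $V=V_L$,
dual lattice $L^*$ and determinant $\det L=(\vol V)^2$. For a symmetric
matrix $A$ we write $A[x]=x^TAx$. We put
\[
M(L)=\frac{12}{\vol V}\int_V xx^T\,dx,\qquad J(L)=\tr M(L),\qquad
c(L)=\frac{J(L)}{(\det L)^{1/n}},
\]
so that $c(L)=12n\,G(L)$. Note that $J(L)/12$ is the mean of
$\dist(x,L)^2$ on $\RR^n/L$. We call $L$ \emph{optimal} if $G(L)=G_n$.

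It is often convenient to keep $L$ fixed and to replace the Euclidean
form by another positive definite form $Q$. Since $V$ is still a
fundamental domain,
\begin{equation}\label{concave}
J(L,Q)\le\tr\big(Q\,M(L)\big).
\end{equation}
If $0\ne v\in L^*$ and $x$ is uniform on $V$, then $v\cdot x$ is uniform
modulo~$1$. Hence
\begin{equation}\label{rho}
\rho(v):=M(L)[v]\ge1.
\end{equation}
In particular $J(L)\ge|v|^{-2}$. By Mahler's criterion applied to $L^*$,
the sublevel sets of the continuous function $c$ are compact modulo
similarity. So optimal lattices exist.

\begin{proposition}[Zamir and Feder \cite{ZF}; see also \cite{AA}]\label{white}
If $L$ is optimal then $M(L)=\frac1nJ(L)\Id$.
\end{proposition}

\begin{proposition}[Barnes and Sloane \cite{BS}]\label{three}
Every lattice of rank three has $c(L)\ge c_3=57/(16\cdot2^{1/3})=2.827558\ldots$.
\end{proposition}

Next we recall Voronoi's first reduction theory (\cite{V1}, \cite{Mar}).
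For every $L$ there is a perfect quadratic form $P$ on $L^*$, with
minimum~$1$, such that
\begin{equation}\label{decomp}
\Id=\sum_v b_v\,vv^T,\qquad b_v\ge0,
\end{equation}
where $v$ runs over the minimal vectors of $P$ up to sign. We say that $P$
is \emph{adapted} to $L$, and define
\[
s(L)=\tr P=\sum_vb_v,\qquad \sigma(L)=\frac{s(L)}{(\det L)^{1/n}}.
\]
Pairing with $P$ shows that $s(L)$ is the largest total weight of any
decomposition of the form~\eqref{decomp} with non-zero $v\in L^*$. So it
does not depend on $P$, and it is a concave, hence continuous, function of
the Gram matrix. It is the dyadic trace of~\cite{PY}.

Write $\gamma(P)$ and $\gamma(L^*)$ for the Hermite invariants
$\min/\det^{1/n}$ of $P$ and of the Euclidean form on $L^*$. Taking the
trace of~\eqref{decomp}, and using $\tr P\ge n(\det P)^{1/n}$, we find
(compare~\cite{BC}) that if $\det L=1$ then
\begin{equation}\label{short}
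\gamma(L^*)\le\min_{b_v>0}|v|^2\le\frac n{\sigma(L)}\le\gamma(P).
\end{equation}

The perfect forms for $n\le5$ were classified by Korkine and
Zolotareff~\cite{KZ}. For $n=4$ they are $A_4$ and $D_4$, with Hermite
invariants $2/5^{1/4}$ and $\sqrt2$. For $n=5$ they are $A_5$, $A_5^{+3}$
and $D_5$, with Hermite invariants
\begin{equation}\label{five}
\frac2{6^{1/5}}<1.3977,\qquad \frac4{162^{1/5}}<1.446,\qquad
\gamma_5=2^{3/5}=1.515716\ldots.
\end{equation}
A lattice is of \emph{Voronoi's first kind} if it has an adapted form of
type~$A_n$. We use the standard models
$D_n=\{x\in\ZZ^n\mid\sum x_i\in2\ZZ\}$ and
$D_n^*=\ZZ^n\cup(\ZZ+\frac12)^n$. In this model $J(D_5^*)=2641/768$
by~\cite{CS1}, so that $c(D_5^*)=4.53752\ldots$.

We can now state the results.

\begin{theorem}\label{main}
Every lattice of rank five has $G(L)>0.0752$. Consequently
\[
G_5\le G(D_5^*)<1.0057\,G_5.
\]
\end{theorem}

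\begin{cor}
The lower bound conjectured in~\cite{CS2} holds, with strict inequality,
for all lattices of rank five.
\end{cor}

\begin{proposition}\label{where}
An optimal lattice $L$ of rank five is not of Voronoi's first kind, and
satisfies $\gamma(L^*)>1.349$.
\end{proposition}

\begin{theorem}\label{local}
The lattice $D_5^*$ is a strict local minimum of $G$ on the space of
similarity classes of lattices of rank five.
\end{theorem}

\section{The second moment of a layered lattice}\label{layers}

In this section $n\ge2$ is arbitrary unless we say otherwise. Fix a
primitive vector $v\in L^*$ and put
\[
r=|v|^2,\qquad K=L\cap v^\perp,
\]
so that $\det K=r\det L$. We write a point $x$ as $(y,z)$, where $y$ is its
projection to $v^\perp$ and $z=v\cdot x$. Then $|x|^2=|y|^2+z^2/r$, and for
some $y_1\in v^\perp$ the lattice is the union of the layers
$(K+ky_1)\times\{k\}$, $k\in\ZZ$. Define
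\[
g_k(y)=r\dist(y,K+ky_1)^2+k^2,
\]
and let $\big(\tilde g_k(y)\big)_{k\in\ZZ}$ be the greatest convex sequence
lying below $\big(g_k(y)\big)_{k\in\ZZ}$. All these functions of $y$ are
$K$-periodic, and $\EE$ will denote the mean over $v^\perp/K$. The
\emph{defect} of $v$ is
\[
\delta(v)=\frac{12}r\,\EE(g_0-\tilde g_0)\ge0.
\]

\begin{proposition}\label{identity}
For every primitive $v\in L^*$,
\[
J(L)+\frac{\rho(v)}r=J(K)+\frac2r-\delta(v).
\]
\end{proposition}

\begin{proof}
The point $(y,z)$ lies in $V$ if and only if $y\in V_K$ and
$g_0(y)+2zk\le g_k(y)$ for all $k$. Put
\[
\beta_+=\tfrac12(\tilde g_1-\tilde g_0),\qquad
\beta_-=\tfrac12(\tilde g_0-\tilde g_{-1}).
\]
Let $y\in V_K$, so that $g_0(y)=r|y|^2$. If $\tilde g_0(y)=g_0(y)$, then
the fibre of $V$ over $y$ is the interval $[\beta_-,\beta_+]$. If
$\tilde g_0(y)<g_0(y)$, then the fibre is empty, and $\beta_-=\beta_+$ by
the maximality of $\tilde g$. Since $\vol V=r^{-1/2}\vol V_K$, the mean over
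$V$ of $r|x|^2+z^2=r|y|^2+2z^2$ is therefore
\begin{equation}\label{mean}
\frac{rJ(L)+\rho(v)}{12}
=\EE\Big(\tilde g_0\beta_++\tfrac23\beta_+^3\Big)
-\EE\Big(\tilde g_0\beta_-+\tfrac23\beta_-^3\Big).
\end{equation}
We have $g_k(y-y_1)=g_{k+1}(y)-2k-1$. The same relation then holds for
$\tilde g$, and it gives
\[
\beta_-(y-y_1)=\beta_+(y)-1,\qquad
\tilde g_0(y-y_1)=\tilde g_0(y)+2\beta_+(y)-1.
\]
The second equation shows that $\EE\beta_+=\frac12$. Now replace $y$ by
$y-y_1$ in the last term of~\eqref{mean}. The total integrand becomes
\[
\tilde g_0\beta_+-(\tilde g_0+2\beta_+-1)(\beta_+-1)
+\tfrac23\big(\beta_+^3-(\beta_+-1)^3\big)=\tilde g_0+\beta_+-\tfrac13.
\]
Hence $rJ(L)+\rho(v)=12\,\EE\tilde g_0+2$. As $12\,\EE g_0=rJ(K)$, this is
the assertion.
\end{proof}

We want to use the identity to bound $J(L)$ from below, so we need an
upper bound for the defect. We first bound the set on which its integrand
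is non-zero.

\begin{lemma}\label{measure}
Suppose that $0\le q<\frac12$ and
\[
\rho(v)\le1+\frac6{n(n+1)}\big(1+2q+\dots+nq^{n-1}\big).
\]
Then the set of $y\in V_K$ with $\tilde g_0(y)<g_0(y)$ has volume at most
$q^{n-1}\vol V_K$.
\end{lemma}

\begin{proof}
Let $\phi(t)$ be the $(n-1)$-volume of $V\cap\{z=t\}$ divided by
$\vol V_K$. This is the probability density of $z$ on $V$. It is even, and
$\phi^{1/(n-1)}$ is concave on its support by the Brunn--Minkowski
inequality. In particular $\phi$ is non-increasing for $t\ge0$. The
translates of $V$ cover every hyperplane, so
\begin{equation}\label{cover}
\sum_{k\in\ZZ}\phi(t+k)\ge1\qquad\text{for all }t.
\end{equation}
We have $\tilde g_0=g_0$ on $V\cap v^\perp$, so it is enough to prove that
$1-\phi(0)\le q^{n-1}$. If $\phi(1)=0$ this follows from~\eqref{cover}.

Otherwise write $\phi(1)=p^{n-1}\phi(\frac12)$ with $0<p\le1$. By
concavity,
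\[
\int_{1/2}^1(t-\tfrac12)\phi(t)\,dt\ge\theta\,\phi(\tfrac12),
\]
where
\[
\theta=\frac14\int_0^1u(1-u+pu)^{n-1}du
=\frac{1+2p+\dots+np^{n-1}}{4n(n+1)}\le\frac18.
\]
For each integer $k\ge1$, monotonicity gives
\[
\int_k^{k+1/2}(t-\tfrac12)\phi(t)\,dt\ge\tfrac38\,\phi(k+\tfrac12)
\ge\theta\,\phi(k+\tfrac12).
\]
Adding these inequalities and using~\eqref{cover} at $t=\frac12$, we get
$\int_{1/2}^\infty(t-\frac12)\phi(t)\,dt\ge\theta/2$. Now $z$ is uniform
modulo~$1$, and $t^2-\dist(t,\ZZ)^2\ge\max(0,2|t|-1)$. Therefore
\[
\rho(v)-1=12\int\big(t^2-\dist(t,\ZZ)^2\big)\phi(t)\,dt\ge24\,\theta.
\]
It follows that $p\le q<\frac12$, and then concavity forces
$\phi(\frac32)=0$. Moreover $\phi$ is continuous at $\pm\frac12$ and
$\phi(t)+\phi(t-1)\le1$ almost everywhere, so $\phi(\frac12)\le\frac12$.
Thus~\eqref{cover} gives $1-\phi(0)\le2\phi(1)\le q^{n-1}$.
\end{proof}

\begin{cor}\label{nodefect}
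If $n=4$ and $\rho(v)\le1.3$, then $\delta(v)=0$.
\end{cor}

For $n=5$ we also have to bound the size of the integrand. Let $\mu(K)$ be
the covering radius of $K$. Define
\[
\omega(\xi)=\Big(\frac56-\frac1{3\sqrt\xi}\Big)(\xi-1)\quad\text{for }\xi\ge1,
\]
and $\omega(\xi)=0$ for $\xi\le1$. This function is non-decreasing, with
slope at most~$\frac56$.

\begin{proposition}\label{defect}
Suppose that $n=5$, that $0\le q<\frac12$, and that
\[
5\rho(v)\le6+2q+3q^2+4q^3+5q^4.
\]
Then $\delta(v)\le12q^4\,\omega\big(r\mu(K)^2\big)/r$.
\end{proposition}

\begin{proof}
Put $\xi=r\mu(K)^2$ and $\psi=g_0-\tilde g_0$. On $V_K$ each $g_0-g_k$ is a
maximum of affine functions of $y$. Also $\psi$ is the supremum of
$\sum_kp_k(g_0-g_k)$ over the finitely supported probability distributions
$(p_k)$ on $\ZZ$ with mean zero. So $\psi$ is convex on~$V_K$.

Where $\psi>0$, the value $\tilde g_0$ is a convex combination of numbers
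$g_k\ge1$ with $k\ne0$. Hence $\psi(y)\le\max(0,r|y|^2-1)$ on $V_K$.

Let $y$ be a boundary point of $V_K$ with $\psi(y)>0$. By what we have just
shown, $\psi(ty)$ is positive exactly on an interval $a<t\le1$ with
$a\ge\xi^{-1/2}$, and there
\[
\psi(ty)\le\frac{t-a}{1-a}\,(\xi-1).
\]
The mean of $(t-a)/(1-a)$ on $[a,1]$ with respect to $t^3dt$ is
\[
\frac{4+3a+2a^2+a^3}{5(1+a+a^2+a^3)}\le\frac56-\frac a3.
\]
Indeed, after clearing denominators this reads $(1-a)^3+10a^3(1-a)\ge0$.
Integrating in polar coordinates, we see that the mean of $\psi$ on
$\{\psi>0\}$ is at most $\omega(\xi)$. Now apply Lemma~\ref{measure}.
\end{proof}

\section{Lattices of rank four}\label{rankfour}

In this section $K$ is any lattice of rank four. By~\eqref{short} we have
$\sigma(K)\ge2\sqrt2$, and $\sigma(K)\ge2\cdot5^{1/4}>2.99$ if $K$ is of the
first kind.

We use Voronoi's description~\cite{V2} of his second decomposition in four
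variables, in the form given in~\cite[Section~I]{HS}. The perfect cone of
$A_4$ is a single cone of this decomposition. The perfect cone of $D_4$ is
subdivided by its central ray, which is generated by a Gram matrix $e$ of
the root lattice $D_4$. All other generators are squares of primitive
integral linear forms. The function $s$ is linear on each cone, and takes
the value $1$ on these squares and the value $4$ on~$e$.

The next lemma uses the well-known convexity of $\mu^2$ on such a cone
(compare~\cite{BD}).

\begin{lemma}\label{covering}
We have $\mu(K)^2\le s(K)/4$.
\end{lemma}

\begin{proof}
Fix a maximal cone of the second decomposition that contains a Gram matrix
of $K$. For $Q$ in this cone let $\hat Q$ be the function that agrees with
$Q$ on $\ZZ^4$ and is affine on each simplex of the corresponding Delaunay
triangulation. If $Q$ is positive definite then $\max(\hat Q-Q)$ is its
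squared covering radius. This maximum is a sublinear function of $Q$,
because $\hat Q$ is linear in $Q$. It equals $\frac14$ on the generators of
rank one and $1$ on $e$. So it agrees with $s/4$ on all generators, and is at
most $s/4$ on the cone.
\end{proof}

\begin{proposition}[Liu {\cite[\S2.3]{Liu}}]\label{liu}
Put $\sigma=\sigma(K)$.
\begin{enumerate}
\item[(i)] If $K$ has an adapted form of type $A_4$, then
$c(K)\ge\frac32\sigma-\frac{33}{10000}\sigma^5$.
\item[(ii)] If $K$ has an adapted form of type $D_4$, then
$c(K)\ge\frac{31}{20}\sigma-\frac1{256}\sigma^5$.
\end{enumerate}
\end{proposition}

In the notation of~\cite{Liu}, part (i) is the inequality
$S-\frac32DL+\frac{33}{10000}L^5\ge0$ on the cone $C_1$, and part (ii) is
$N-31Dt+20t^5\ge0$ on the cones $C_2$ and $C_3$. The quantities $D$, $S$, $N$,
$L$ and $t$ there are our $\det K$, $J\det K$, $5J\det K$, $s$ and $s/4$.

These bounds deteriorate for large $\sigma$. In that range we use
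Proposition~\ref{identity} instead. Define
\[
\Gamma(\sigma)=
\begin{cases}
\frac{31}{20}\sigma-\frac1{256}\sigma^5&\text{if }2\sqrt2\le\sigma<2.916,\\[2pt]
3.6962&\text{if }2.916\le\sigma\le3.052,\\[2pt]
3.6962+0.02(\sigma-3.052)&\text{if }\sigma\ge3.052.
\end{cases}
\]
On the first interval $\Gamma'>0.13$.

\begin{proposition}\label{stability}
Every lattice $K$ of rank four satisfies $c(K)\ge\Gamma\big(\sigma(K)\big)$.
\end{proposition}

\begin{proof}
Both polynomials in Proposition~\ref{liu} are concave. The first exceeds
$3.6962$ at $2.99$ and at $3.052$, and the second does so at $2.916$ and at
$3.052$. This proves the result for $\sigma\le3.052$.

It remains to show that $\Phi=c-0.02\sigma$ is at least $3.63516$ on the
closed set $\{\sigma\ge3.052\}$. By \eqref{rho} and~\eqref{decomp} we have
$J=\sum b_v\rho(v)\ge s$. So $\Phi\ge0.98c$, and $\Phi$ attains its minimum
on this set, at some $K$ with $\det K=1$. Suppose that the minimum is less
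than $3.63516$. Then $\sigma(K)>3.052$ by the first part.

By~\eqref{short} there is a vector $v$ with $b_v>0$ and
$r=|v|^2\le4/\sigma(K)$. It is primitive, being a minimal vector of the
adapted form. For small $a>0$ replace the Euclidean form by $\Id-avv^T$. The
determinant becomes $1-ar$. The new value of $s$ is at least $s(K)-a$, and
by~\eqref{concave} the new value of $J$ is at most $J(K)-a\rho(v)$. Minimality
therefore gives
\[
\Phi-a\big(\rho(v)-0.02\big)\ge\Phi\,(1-ar)^{1/4}.
\]
Letting $a\to0$ we obtain $\rho(v)\le0.02+\Phi r/4<1.3$. Thus $\delta(v)=0$ by
Corollary~\ref{nodefect}.

Since $c(K)\le\Phi+0.08/r$, Propositions \ref{identity} and~\ref{three} now
give
\[
\frac54\Phi+\frac{0.1}r\ge c(K)+\frac{\rho(v)}r\ge c_3r^{1/3}+\frac2r.
\]
The function $c_3r^{1/3}+1.9/r$ is decreasing for $r\le4/3.052$, and at the
endpoint it exceeds $4.544$. Hence $\Phi>3.6352$, a contradiction.
\end{proof}

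\section{Proof of the main results}\label{proofs}

Until Subsection~\ref{localsection}, $L$ is an optimal lattice of rank five
with $\det L=1$, and $J=J(L)=60\,G_5$. For a primitive vector $v\in L^*$ we
write $r_v=|v|^2$ and $\sigma_v=\sigma(L\cap v^\perp)$. We first examine one
short dual vector at a time (Subsection~\ref{shortsection}), and then compare
several of them (Subsection~\ref{D5section}).

\subsection{Short dual vectors}\label{shortsection}

Define
\[
\Lambda(r,q,\sigma)=\Gamma(\sigma)\,r^{1/4}
+\frac{2-12q^4\,\omega(\sigma r^{5/4}/4)}r.
\]

\begin{lemma}\label{key}
Suppose that $r_0\le\gamma_5$, that $0\le q\le0.265$, and that
\begin{equation}\label{qcondition}
Jr_0\le6+2q+3q^2+4q^3+5q^4.
\end{equation}
Let $v\in L^*$ be primitive with $r_v\le r_0$.
\begin{enumerate}
\item[(i)] If $\sigma_v\ge2.916$, then $\frac65J\ge\Lambda(r_0,q,3.052)$.
\item[(ii)] If $2\sqrt2\le\sigma_0\le\sigma_v<2.916$, then
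$\frac65J\ge\Lambda(r_0,q,\sigma_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=r_v$. By Proposition~\ref{white} we have $\rho(v)=Jr/5$. The section
$K=L\cap v^\perp$ has determinant $r$. So $J(K)\ge\Gamma(\sigma_v)r^{1/4}$ by
Proposition~\ref{stability}, and $r\mu(K)^2\le\sigma_vr^{5/4}/4$ by
Lemma~\ref{covering}. Propositions \ref{identity} and~\ref{defect} give
\[
\tfrac65J\ge\Lambda(r,q,\sigma_v).
\]

As a function of $\sigma$, the term $12q^4\omega(\sigma r^{5/4}/4)/r$ has
slope between $0$ and $\frac52q^4r^{1/4}\le0.013\,r^{1/4}$. So, on the three
intervals used to define $\Gamma$, the function $\Lambda$ is respectively
increasing, non-increasing and increasing in $\sigma$. We may therefore
replace $\sigma_v$ by $3.052$ in case (i), and by $\sigma_0$ in case~(ii).

Finally, replacing $r$ by $r_0$ in the argument of $\omega$ does not
increase $\Lambda$. The resulting expression has the form $Ar^{1/4}+B/r$ with
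$A<3.7$ and $B>1.99$, and this is decreasing for $r\le\gamma_5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{where}]
We have $J\le c(D_5^*)$, so $\frac65J<5.4451$, and~\eqref{qcondition} holds
with $q=0.14$ for all $r_0\le1.3977$. One computes
\[
\Lambda(1.3977,\,0.14,\,3.052)>5.449,\qquad
\Lambda(1.349,\,0.14,\,2\sqrt2)>5.4452.
\]
By the first inequality and Lemma~\ref{key}(i), every primitive $v$ with
$r_v\le1.3977$ has $\sigma_v<2.916$. By the second and Lemma~\ref{key}(ii),
no $v$ has $r_v\le1.349$.

Suppose that $L$ has an adapted form of type $A_5$. By \eqref{short}
and~\eqref{five}, some root $v$ of this $A_5$ has $r_v<1.3977$. Modulo $v$
the other roots become the roots of $A_4$. Restricting~\eqref{decomp} to
$v^\perp$ shows that $L\cap v^\perp$ is of the first kind. Then
$\sigma_v>2.99$, a contradiction.
\end{proof}

From here to the end of Subsection~\ref{D5section} we assume that
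Theorem~\ref{main} is false. This means that
\begin{equation}\label{false}
J\le4.512,\qquad\text{that is,}\qquad\tfrac65J\le5.4144.
\end{equation}

\begin{proposition}\label{thresholds}
Every primitive $v\in L^*$ has $r_v>1.446$. Moreover
\[
\sigma_v<\begin{cases}
2.848&\text{if }r_v\le1.466,\\
2.87&\text{if }r_v\le1.488,\\
2.916&\text{if }r_v\le\gamma_5.
\end{cases}
\]
\end{proposition}

\begin{proof}
Condition~\eqref{qcondition} holds in each row of the following table.
\[
\begin{array}{ccc|ccc}
r_0&q&\sigma_0&\Gamma(\sigma_0)\ge&\omega(\sigma_0r_0^{5/4}/4)\le&
\Lambda(r_0,q,\sigma_0)>\\ \hline
1.446&0.191&2\sqrt2&3.67695&0.0629&5.4145\\
1.466&0.215&2.848&3.68248&0.0776&5.4149\\
1.488&0.238&2.87&3.68787&0.0944&5.4147\\
\gamma_5&0.265&3.052&3.69620&0.1527&5.4147
\end{array}
\]
Every entry of the last column exceeds $\frac65J$, by~\eqref{false}. The last
row and Lemma~\ref{key}(i) show that $\sigma_v<2.916$ whenever
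$r_v\le\gamma_5$. For each of the other rows, Lemma~\ref{key}(ii) then shows
that $r_v\le r_0$ implies $\sigma_v<\sigma_0$. In the first row this
conclusion is impossible.
\end{proof}

\subsection{The perfect cone of $D_5$}\label{D5section}

By Proposition~\ref{thresholds}, \eqref{short} and~\eqref{five}, an adapted
form of $L$ has type $D_5$. We may therefore identify $L$ with $D_5^*$,
equipped with a form $2^{2/5}Q$, in such a way that
\[
\det Q=1,\qquad Q=\sum_vb_v\,vv^T,\qquad b_v\ge0.
\]
Here $v$ runs over the twenty roots $e_i\pm e_j$ with $i<j$. Traces and
orthogonality now refer to the standard coordinates. Put
\[
R=Q^{-1},\qquad m_v=\tfrac12R[v]=r_v/\gamma_5,\qquad \tau=\tfrac15\tr Q\ge1.
\]
Then
\begin{equation}\label{sums}
\sum_vb_v=\tfrac52\tau,\qquad\sum_vb_vm_v=\tfrac52.
\end{equation}
Proposition~\ref{thresholds} gives $m_v>0.954$ for all $v$, and hence
\begin{equation}\label{tau}
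\tau<1.0483.
\end{equation}

We call $e_i+e_j$ and $e_i-e_j$ \emph{partners}, and write $v'$ for the
partner of~$v$. Our aim is to show that a short root has a long partner,
and that this is incompatible with~\eqref{sums}.

Let $v$ be a root with $m_v\le1$. After a signed permutation of the
coordinates we may assume that $v=e_1-e_2$. On $v^\perp$ we use the
coordinates $x_0=x_1=x_2$, $x_3$, $x_4$, $x_5$. They identify the section
$K$ with $D_4^*$, and $K^*$ with~$D_4$. Let $Q_v$ be the matrix of $Q$ on
$v^\perp$ in these coordinates. Then $Q_v=EAE$, where
$E=\diag(\sqrt2,1,1,1)$ and $A$ is the matrix of the same form in an
orthonormal basis. We have
\begin{equation}\label{A}
\det A=m_v,\qquad \tr A=5\tau-\tfrac12Q[v]\le5\tau-1/m_v.
\end{equation}

Let $P$ be the matrix of a perfect form adapted to $(K,Q_v)$. It has type
$D_4$, because $\sigma_v<2.916$. Since $(K,Q_v)$ has determinant
$\frac14\det Q_v=m_v/2$,
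\begin{equation}\label{sigmav}
\tr(PQ_v)=\sigma_v\,(m_v/2)^{1/4}.
\end{equation}
We say that $v$ is \emph{standard} if $P=\frac12\Id$.

\begin{lemma}\label{standard}
Every root with $r_v\le1.488$ is standard. If $\tau\le1.033$, then every root
with $m_v\le1$ is standard.
\end{lemma}

\begin{proof}
Suppose that $P\ne\frac12\Id$. As $(D_4,P)$ is isometric to
$(D_4,\frac12\Id)$, we have $\det P=\frac1{16}$. For the same reason $P$ takes
integer values on $D_4$, and $P^{-1}$ takes even integer values on~$D_4^*$.

Since $D_4$ is perfect, some root $u$ of $D_4$ has $P[u]\ge2$. Completing $u$
to an orthogonal frame of roots gives $\tr P\ge\frac52$. In the same way some
unit vector $w\in D_4^*$ has $P^{-1}[w]\ge4$, and an orthonormal frame in
$D_4^*$ containing $w$ gives $\tr P^{-1}\ge10$.

Put $T=EPE$. Then $\det T=\frac18$, and
\[
\tr T=\tr P+\tfrac14P[2e_0]\ge\tfrac{11}4,\qquad
\tr T^{-1}=\tfrac12\tr P^{-1}+\tfrac12\sum_{k=3}^5P^{-1}[e_k]\ge8.
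\]
So the elementary symmetric functions $\varepsilon_j$ of the eigenvalues of
$T$ satisfy $\varepsilon_1\ge\frac{11}4$, $\varepsilon_3\ge1$ and
$\varepsilon_4=\frac18$. Newton's inequality gives
$\varepsilon_2\ge\frac32\sqrt{\varepsilon_1\varepsilon_3}>2.487$. It follows
that $\det(T+\frac25\Id)>1.1245$. By the inequality of the means,
\[
\tr(TA)+\tfrac25\tr A\ge4\big(\det(T+\tfrac25\Id)\det A\big)^{1/4}
>4.119\,m_v^{1/4}.
\]
Now $\tr(TA)=\tr(PQ_v)$. We insert \eqref{A} and~\eqref{sigmav}, and use
$4m_v^{1/4}+1/m_v\ge5$ and $m_v^{1/4}>0.988$. The result is
\[
2\tau>2+0.988\,\big(2.519-2^{-1/4}\sigma_v\big).
\]
Since $\sigma_v<2.916$, this gives $\tau>1.033$. If $r_v\le1.488$ then
$\sigma_v<2.87$, and it gives $\tau>1.052$, contrary to~\eqref{tau}.
\end{proof}

\begin{lemma}\label{partner}
Let $v$ be a standard root with $m_v\le1$. Then
\[
\begin{array}{lll}
m_v>0.954,&m_{v'}>1.367&\text{if }r_v\le1.466,\\
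m_v>0.967,&m_{v'}>1.255&\text{if }1.466<r_v\le1.488,\\
m_v>0.9817,&m_{v'}>1.113&\text{if }1.488<r_v\le\gamma_5.
\end{array}
\]
\end{lemma}

\begin{proof}
The bounds on $m_v=r_v/\gamma_5$ are immediate. Let $\lambda\ge1$ be the
largest eigenvalue of $Q_v/(2m_v)^{1/4}$. This matrix has determinant $1$, and
by~\eqref{sigmav} it has trace $\sqrt2\,\sigma_v$. Hence
$\lambda+3\lambda^{-1/3}\le\sqrt2\,\sigma_v$. By
Proposition~\ref{thresholds} this gives $\lambda<1.23$, $\lambda<1.34$ and
$\lambda<1.51$ in the three cases. On the other hand, by the Cauchy--Schwarz
inequality,
\[
\frac2{m_{v'}}=\frac4{R[v']}\le Q[v']=Q_v[e_0]\le\lambda\,(2m_v)^{1/4}.
\]
So $m_{v'}\ge2^{3/4}/\lambda$, and the result follows.
\end{proof}

\begin{lemma}\label{average}
Let $\alpha>0$ and $0\le\kappa\le1$. Suppose that each pair of partners,
labelled so that $m_v\le m_{v'}$, satisfies
\begin{equation}\label{pair}
m_v+\tfrac12\kappa\,(m_{v'}-m_v)>\alpha.
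\end{equation}
Then $\alpha\tau-3\kappa(\tau-1)<1$.
\end{lemma}

\begin{proof}
For the pair $e_i\pm e_j$ put $d=\frac12(m_{v'}-m_v)$. Then
$Q_{ij}R_{ij}=(b_{v'}-b_v)d$. By hypothesis $m_v>\alpha-\kappa d$, and so
$m_{v'}=m_v+2d>\alpha+\kappa d$. Multiply these by $b_v$ and $b_{v'}$ and sum
over all pairs. By~\eqref{sums} we obtain
\begin{equation}\label{summed}
\tfrac52>\tfrac52\alpha\tau+\kappa\sum_{i<j}Q_{ij}R_{ij}.
\end{equation}

Each eigenvalue $\lambda$ of $Q$ satisfies $\lambda+4\lambda^{-1/4}\le5\tau$,
and so lies in $[\frac12,2]$ by~\eqref{tau}. We claim that on this interval
\[
\chi(\lambda):=3(\lambda-1-\log\lambda)-\tfrac14(\lambda-\lambda^{-1})^2\ge0.
\]
Indeed
$\chi'(\lambda)=(\lambda-1)(5\lambda^2-\lambda^3-\lambda-1)/(2\lambda^3)$. The
cubic factor is increasing on $[\frac12,2]$ and changes sign in
$(\frac12,1)$. So the minimum of $\chi$ is attained at $\frac12$ or at~$1$.
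The claim follows, since $\chi(\frac12)=3\log2-\frac{33}{16}>0$ and
$\chi(1)=0$.

Let $\lambda_1,\dots,\lambda_5$ be the eigenvalues of $Q$. Their product is
$1$, so
\begin{align*}
-\sum_{i<j}Q_{ij}R_{ij}&\le\frac14\sum_{i<j}(Q_{ij}-R_{ij})^2
\le\frac18\sum_k(\lambda_k-\lambda_k^{-1})^2\\
&\le\frac32\sum_k(\lambda_k-1-\log\lambda_k)=\frac{15}2(\tau-1).
\end{align*}
Together with~\eqref{summed} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Lemma~\ref{average} twice. First take $\alpha=0.9817$ and
$\kappa=0.135$. If $r_v>1.488$, then $m_v>\alpha$ and~\eqref{pair} is
clear. Otherwise $v$ is standard by Lemma~\ref{standard}. In the first two
cases of Lemma~\ref{partner} the left side of~\eqref{pair} exceeds $0.9818$
and $0.986$ respectively. Thus $0.9817\tau-0.405(\tau-1)<1$, which gives
$\tau<1.032$.

By Lemma~\ref{standard}, every root with $m_v\le1$ is therefore standard. Now
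take $\alpha=1$ and $\kappa=0.3$. If $m_v>1$ then~\eqref{pair} is clear. In
the three cases of Lemma~\ref{partner} its left side exceeds $1.015$, $1.010$
and $1.001$. Thus $\tau-0.9(\tau-1)<1$. This says that $\tau<1$, which is
impossible because $\det Q=1$. So~\eqref{false} is false, and
$G_5>4.512/60=0.0752$.
\end{proof}

\begin{remark}
The section of $D_5^*$ orthogonal to a root has $c=3.7181\ldots$, whereas
Proposition~\ref{stability} gives only $3.6962$. To prove by this method that
$D_5^*$ is optimal, one would need an inequality in dimension four that is
sharp at this section, as well as a finer estimate of the defect.
\end{remark}

\subsection{The neighbourhood of $D_5^*$}\label{localsection}

\begin{proof}[Proof of Theorem~\ref{local}]
Fix the lattice $D_5^*$ and regard $J$ and $c$ as functions of a form $Q$
near~$\Id$. The Voronoi cell $V(Q)$ is cut out by finitely many half-spaces,
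whose boundaries are distinct and vary smoothly with $Q$. So
$\int_{V(Q)}xx^Tdx$ is of class $C^1$: its derivatives are integrals over the
facets, and these vary continuously. By~\eqref{concave} this matrix is a
constant multiple of the gradient of $J$. Hence $J$ is of class~$C^2$.

The signed permutations preserve $D_5^*$. Under this group the symmetric
matrices split into the scalars, the traceless diagonal matrices and the
matrices with zero diagonal. These are three inequivalent irreducible
representations. As $c$ is invariant under scaling, $\Id$ is a critical
point of $\log c$, and the Hessian there has the form
\[
H\longmapsto h_1\tr(H_1^2)+h_2\tr(H_2^2),
\]
where $H_1$ and $H_2$ are the traceless diagonal part and the off-diagonal
part of~$H$. We must show that $h_1$ and $h_2$ are positive.

For a unit vector $u$ let $J(t)$ be the value of $J$ at $\Id+(t-1)uu^T$. This
form has determinant $t$. So $J(1)=2641/768$ and $J'(1)=J(1)/5$, and the value
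of the Hessian on $uu^T$ is
\begin{equation}\label{hessian}
\frac{J''(1)}{J(1)}+\frac4{25}.
\end{equation}

First take $u=e_1$. Write $\dist(x_i,\ZZ)=(1+X_i)/4$, so that the $X_i$ are
independent and uniform on $[-1,1]$. We compare the squared distances from
$x$ to $\ZZ^5$ and to $(\ZZ+\frac12)^5$, using
$2\min(a,b)=a+b-|a-b|$. With $\EE$ now denoting expectation, this gives
\[
J(t)=t+4-\tfrac32\,\EE\,|tX_1+X_2+\dots+X_5|.
\]
The density of $X_2+\dots+X_5$ on $[-2,2]$ is
$f(y)=\frac13-\frac18y^2+\frac1{32}|y|^3$. Therefore
$J''(1)=-3\,\EE\big(X_1^2f(X_1)\big)=-263/960$. By~\eqref{hessian},
\[
\tfrac45h_1=\tfrac4{25}-\tfrac{1052}{13205},\qquad h_1=0.1004\ldots.
\]

Next take $u=v/\sqrt2$, where $v=e_1-e_2$. The cell $V(\Id)$ lies in
$[-\frac12,\frac12]^5$. So, in the notation of Section~\ref{layers},
$\phi(k)=0$ for $k\ne0$, and $\phi(0)=1$ by~\eqref{cover}. Hence
$\tilde g_0=g_0$ everywhere, and the sequence $g_k(y)$ is convex for
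every~$y$. Passing to a parameter $t\ge1$ leaves $K$ unchanged, and replaces
$g_k$ by $g_k/t+(1-1/t)k^2$, which is again convex. So the defect vanishes for
all $t\ge1$.

We have $r=2/t$ and $\rho(v)=2J'(t)$, so Proposition~\ref{identity} reads
\[
J(t)+tJ'(t)=J(K)+t\qquad(t\ge1).
\]
Differentiating gives $J''(1)=1-\frac25J(1)$. By~\eqref{hessian},
\[
\tfrac3{10}h_1+\tfrac12h_2=\tfrac{768}{2641}-\tfrac6{25},\qquad
h_2=0.0413\ldots.
\]
Both coefficients are positive, as required.
\end{proof}

\end{document}
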